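\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Htw}{H_{\mathrm{tw}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\wt}{\widetilde}

\title[Higher obstructions for skew group algebras]
{Group actions on algebras and the higher obstructions to deformation}
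\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second Hochschild cohomology of a polynomial skew group algebra splits into
a part supported on the kernel of the group action and a part supported off it.
Shepler and Witherspoon proved that the Gerstenhaber bracket vanishes on the
second part. We prove that all higher obstructions vanish there as well: each
such class integrates to a formal deformation in which the center deforms flatly.
This holds for any finite group acting on any smooth connected affine complex
variety, and the family we obtain contains every center-preserving deformation.
We then give a noncommutative Poisson structure in three variables that is
obstructed at third order, so the Hochschild complex of a polynomial skew group
algebra need not be formal. Finally, we construct Drinfeld orbifold algebras for
arbitrary finite groups.
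\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider a finite group $G$ acting linearly on a finite dimensional complex
vector space $V$. The skew group algebra $S(V)\#G$ is a noncommutative model of
the orbifold $V^*/G$. Among its deformations are the graded Hecke algebras of
Drinfeld~\cite{Drinfeld} and the symplectic reflection algebras of Etingof and
Ginzburg~\cite{EG}, in which the commutator of two vectors is an element of the
group algebra. The space $\HH^2(S(V)\#G)$ of infinitesimal deformations is
usually far larger than these examples suggest, since it also allows commutators
with polynomial coefficients of any degree. One would like to know which
infinitesimal deformations {\em integrate}, that is, extend to all orders.

The first obstruction to integrating a class $\alpha$ is its Gerstenhaber square
$[\alpha,\alpha]$, and $\alpha$ is called a {\em noncommutative Poisson
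structure} when this square is zero. For the trivial group, every Poisson
structure integrates, by the formality theorem of Kontsevich~\cite{Kontsevich}.
For a general group, cohomology decomposes into pieces indexed by group
elements. Let $K$ be the kernel of the action, and let $\Htw$ be the space of
classes of degree $2$ supported off $K$. The main theorem of Shepler and
Witherspoon~\cite[Theorem~9.2]{SW} states that $[\alpha,\beta]=0$ for all
$\alpha,\beta$ in $\Htw$. Negron and Witherspoon~\cite{NW} later expressed all
brackets through Schouten brackets and found a version of this vanishing in
every cohomological degree.

These theorems remove only the first in an infinite sequence of obstructions.
The others have been removed in special cases. Constant classes integrate to
graded Hecke algebras~\cite{Drinfeld,EG,RamShepler}; Sharapov and
Skvortsov~\cite{SS} give recursive formulas for the products. Halbout, Oudom, and
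Tang~\cite{HOT} integrated linear Poisson structures on real representations,
provided the group is abelian or preserves a complex structure.
Foster-Greenwood and Kriloff~\cite{FGK} integrated the linear classes in $\Htw$
for the permutation representation of a symmetric group by explicit
computation. For subgroups of $\mathrm{SL}_3(\CC)$, integrability can be deduced
from the theory of Calabi--Yau algebras of dimension three: see Berger and
Taillefer~\cite{BT}, Etingof and Ginzburg~\cite{EG2}, and de Thanhoffer de
V\"olcsey and Van den Bergh~\cite{TV}.

In this paper, we remove every obstruction on $\Htw$, with no condition on the
group, the dimension, or the polynomial degree. The action need not even be
linear: we replace $S(V)$ by the coordinate ring $S$ of any smooth connected
affine variety on which $G$ acts. Call a deformation {\em center-preserving} if
every central element of the original algebra lifts to a central element. We
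prove the following main result in Section~\ref{sec:main}:

\medskip

\noindent{\bf Theorem~\ref{main}} (abridged).
{\em Every class in $\HH^2(S\#G)$ supported off $K$ integrates to a
center-preserving formal deformation of $S\#G$. These deformations fit into one
family parametrized by $\Htw$, from which every center-preserving deformation
over an Artinian base is induced. In particular, center-preserving deformations
are unobstructed.}

\medskip

One might hope to explain this theorem by a formality theorem for orbifolds.
Halbout and Tang~\cite[Conjecture~1.2]{HT} conjectured that the Hochschild
complex of $C^\infty(M)\#G$ is formal as a differential graded Lie algebra, and
the results of~\cite{HOT} were offered as evidence for the same statement about
polynomial rings. Negron and Schedler~\cite{NS} showed that formality for the cup
product fails on certain projective orbifolds, and they asked about the Lie
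structure. In Section~\ref{sec:example}, we show that the statement for
polynomial rings is false. Thus the hypothesis on support in our main theorem
cannot be replaced by the condition $[\alpha,\alpha]=0$:

\medskip

\noindent{\bf Theorem~\ref{nonformal}} (abridged).
{\em For each cyclic group $G$ of order at least $3$, there are a linear action
of $G$ on $\CC[x,y,z]$ and a noncommutative Poisson structure on $\CC[x,y,z]\#G$
that does not integrate. The Hochschild complex of this algebra is not formal.}

\medskip

Our proof of Theorem~\ref{main} uses no explicit bracket formulas. We follow the
$T^1$-lifting method of Ran~\cite{Ran} and Kawamata~\cite{Kawamata}, which
reduces the problem to lifting cohomology classes along a truncated deformation.
Passing to the total space of the canonical bundle, a standard device
(cf.~\cite{GoodmanKraehmer}), we may assume that $G$ preserves a volume form.
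Van den Bergh duality~\cite{VdB} then turns classes in $\Htw$ into top degree
forms on fixed loci of codimension two. Away from a set of codimension four,
these forms are combinations of forms $dz_1\wedge\cdots\wedge dz_{n-3}\wedge df$
with each $z_i$ invariant, and we represent the latter by Hochschild cycles that
survive in any center-preserving deformation. The obstruction is therefore
supported in codimension four, and this forces it to vanish. Our use of exact
forms is modeled on the three dimensional theory cited above, and our use of
codimension is in the spirit of Schlessinger~\cite{Schlessinger}. The
noncommutative Bogomolov--Tian--Todorov theorems of~\cite{Iwanari,Tu} assume
properness and do not apply here.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. In
Section~\ref{sec:homology}, we recall the Hochschild homology and cohomology of
$S\#G$ and find generators for the forms on fixed loci. We lift these forms along
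deformations in Section~\ref{sec:lifting} and deduce the main theorem in
Section~\ref{sec:main}. Section~\ref{sec:example} contains the obstructed
Poisson structure. In Section~\ref{sec:orbifold}, we specialize to classes of
polynomial degree at most one and obtain Drinfeld orbifold algebras that are
finite over their centers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary material}\label{sec:prelim}

The ground field is $\CC$. If a finite group $G$ acts on an algebra $S$, the
{\bf skew group algebra} $S\#G$ is $\bigoplus_{g\in G}Sg$ with product
$(fg)(f'h)=f\,({}^gf')\,gh$. We write $Z(A)$ for the center of an algebra $A$.

\subsection*{Hochschild complexes}
Let $C^p(A)=\Hom_\CC(A^{\ot p},A)$ and $C_p(A)=A^{\ot(p+1)}$ be the spaces of
Hochschild cochains and chains, and let $b$ be the boundary map on chains
(see~\cite{Loday}). The Gerstenhaber bracket~\cite{Gerstenhaber} makes
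$C^\bullet(A)$, shifted by one, a differential graded Lie algebra. Up to sign,
its differential is $[m,-]$, where $m$ is the multiplication of $A$. A
$2$-cochain $\mu$ is an associative product exactly when $[\mu,\mu]=0$. For a
$2$-cochain $\nu$ and an element $z$ of $A=C^0(A)$,
\[
  [\nu,z](a)=\nu(z\ot a)-\nu(a\ot z).
\]
So $z$ is central for a product $\mu$ exactly when $[\mu,z]=0$.

The center $Z(A)$ acts on cochains by multiplying their values and on chains by
multiplying the first tensor factor. The differentials are $Z(A)$-linear. So are
the map $\nu\mapsto[\nu,z]$, for $z$ central, and the {\bf cap product}
\[
  \gamma\cap(a_0\ot\cdots\ot a_q)
  =a_0\,\gamma(a_1\ot\cdots\ot a_p)\ot a_{p+1}\ot\cdots\ot a_q
  \qquad(\gamma\in C^p(A)).
\]
Capping with a fixed cycle commutes with differentials up to sign.

\subsection*{Deformations and their centers}
By a {\bf base} we mean a finite dimensional commutative local $\CC$-algebra $R$,
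with maximal ideal $\mm$. A {\bf deformation} of $A$ over $R$ is an algebra $B$
given by an associative $R$-bilinear product on $A\ot R$ that reduces to $m$
modulo $\mm$. Such an algebra always has a unit. Two deformations are
{\bf equivalent} if there is an $R$-algebra isomorphism between them that reduces
to the identity. Hochschild complexes of $B$ are always formed over $R$. They are
thus $C^\bullet(A)\ot R$ and $C_\bullet(A)\ot R$ with deformed differentials, and
the preceding remarks apply to them. We put $R_r=\CC[t]/(t^{r+1})$.

A {\bf formal deformation} is an associative product $m+\mu_1t+\mu_2t^2+\cdots$ on
$A[[t]]$. It {\bf integrates} the class of the cocycle $\mu_1$ in $\HH^2(A)$.

\begin{defn}
A deformation $B$ of $A$, formal or over a base, is {\bf center-preserving} if
the reduction map $Z(B)\to Z(A)$ is surjective.
\end{defn}

In such a deformation, the center itself deforms flatly:

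\begin{lemma}\label{center}
Let $B$ be a center-preserving deformation over a base $R$, and let
$\phi:Z(A)\to Z(B)$ be a linear section of the reduction map. Then $\phi$ extends
to an isomorphism of $R$-modules $Z(A)\ot R\to Z(B)$. Consequently,
$Z(B)\to Z(B/IB)$ is surjective for every ideal $I\subset\mm$.
\end{lemma}

\begin{proof}
We induct on $\dim R$, the case $R=\CC$ being clear. Choose $\epsilon\neq0$ in
$\mm$ with $\epsilon\mm=0$. By the statement for $B/\epsilon B$, any element of
$Z(B)$ differs from an element of the image by some $\epsilon a$ with $a$ in $A$.
As $\epsilon a$ is central, $a$ lies in $Z(A)$, and $\epsilon a=\epsilon\phi(a)$
is in the image. By induction again, an element of the kernel has the form
$a\ot\epsilon$. Its image is $\epsilon a$, so $a=0$. The last claim follows by
applying the first to $B/IB$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
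\section{Hochschild homology and cohomology of skew group algebras}
\label{sec:homology}

Let $X$ be a smooth connected affine variety of dimension $n$ with an action of a
finite group $G$. Let $K$ be the kernel of the action, and put $S=\CC[X]$ and
$A=S\#G$. Polynomial skew group algebras are the case $X=V^*$. The invariant ring
$S^G$ is a central subalgebra of $A$ and a domain. An element of an $S^G$-module
is {\bf torsion} if some nonzero element of $S^G$ kills it.

Each fixed locus $X^g$ is smooth. Along a connected component $Y$ of $X^g$, the
tangent bundle splits as $T_X|_Y=T_Y\oplus N_Y$, where $N_Y$ is the image of
$1-g$. Given a $p$-cocycle $\gamma$ on $A$, write $\gamma=\sum_g\gamma_g\,g$ with
$\gamma_g$ taking values in $S$, and put
\[
  \gamma_{g,Y}(f_1,\ldots,f_p)
  =\sum_{\sigma}\sgn(\sigma)\,
   \gamma_g(f_{\sigma(1)}\ot\cdots\ot f_{\sigma(p)})\big|_Y
  \qquad(f_i\in S),
\]
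the sum being over all permutations. This is a multiderivation, and hence a
section of $\Wedge^pT_X|_Y$. For chains, define a map $\chi$ from $C_p(A)$ to the
space of coinvariants $\bigl(\bigoplus_g\Omega^p(X^g)\bigr)_G$ by
\[
  \chi(f_0g_0\ot\cdots\ot f_pg_p)
  =\frac1{p!}\,f_0\;d({}^{g_0}f_1)\wedge\cdots\wedge
   d({}^{g_0\cdots g_{p-1}}f_p)\big|_{X^g},
  \qquad g=g_0\cdots g_p,
\]
placed in the summand indexed by $g$. It vanishes on boundaries. We use the
following known description; see~\cite{Farinati,GK,NS} for cohomology
and~\cite{Baranovsky,Farinati} for homology.

\begin{thm}\label{HKR}
The maps $\gamma\mapsto(\gamma_{g,Y})$ and $\chi$ induce isomorphisms of
$S^G$-modules
\begin{align*}
  \HH^p(A)&\cong\Bigl(\,\bigoplus_{g\in G}\ \bigoplus_{Y\subset X^g}
    H^0\bigl(Y,\ \Wedge^{p-\codim Y}T_Y\ot\det N_Y\bigr)\Bigr)^G,\\
  \HH_p(A)&\cong\Bigl(\,\bigoplus_{g\in G}\Omega^p(X^g)\Bigr)_G.
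\end{align*}
\end{thm}

We indicate why these particular maps realize the isomorphisms. As $|G|$ is
invertible, $\HH^p(A)=\bigl(\bigoplus_g\HH^p(S,Sg)\bigr)^G$ and
$\HH_p(A)=\bigl(\bigoplus_g\HH_p(S,Sg)\bigr)_G$ (see~\cite{Stefan}). On the summand
indexed by $g$, our maps are induced by the bimodule map $Sg\to\CC[X^g]$ followed
by the Hochschild--Kostant--Rosenberg isomorphism. They can be examined after
completing at a point of $X^g$. There $g$ acts linearly, and the claim is the
usual computation with the Koszul resolution.

An element $g$ acts on the summand of cohomology indexed by $(g,Y)$ as the scalar
by which it acts on $\det N_Y$. So the pair contributes only if that scalar is
$1$, and in particular never when $\codim Y=1$. It follows that
$Z(A)=(S\ot\CC K)^G$, that $\HH^1(A)=(H^0(X,T_X)\ot\CC K)^G$ is torsion-free, and
that
\[
  \HH^2(A)=\bigl(H^0(X,\Wedge^2T_X)\ot\CC K\bigr)^G\oplus\Htw,
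  \qquad
  \Htw:=\Bigl(\bigoplus_{\substack{g\in G,\ Y\subset X^g\\ \codim Y=2}}
  H^0(Y,\det N_Y)\Bigr)^G.
\]
Thus $\Htw$, the space of classes {\bf supported off} $K$, is the torsion
submodule of $\HH^2(A)$.

\begin{remark}\label{explicit}
Suppose $S=S(V)$. Identifying $\CC[X^g]$ with $S(V^g)$, one regards a class
$\alpha$ in $\HH^2(A)$ as a $G$-invariant map $\Wedge^2V\to A$. Shepler and
Witherspoon use quantum differentiation to write down a cocycle $\Gamma(\alpha)$
representing $\alpha$ and depending linearly on it; see~\cite[Theorem~6.4 and the
proof of Proposition~11.5]{SW}. For $v,w$ in $V$, $g$ in $G$, and $a$ in $A$, their
formula gives
\begin{equation}\label{normalized}
  \Gamma(\alpha)(v\ot w-w\ot v)=\alpha(v\wedge w),\qquad
  \Gamma(\alpha)(g\ot a)=\Gamma(\alpha)(a\ot g)=0.
\end{equation}
If $V$ is a graded $G$-module and the formula is applied with homogeneous bases of
eigenvectors, then $\Gamma$ preserves degrees.
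\end{remark}

We write $G_x$ for the stabilizer of a point $x$ of $X$.

\begin{lemma}\label{invariants}
The differentials at $x$ of the elements of $S^G$ fill out $(T_x^*X)^{G_x}$. In
particular, they span $T_x^*X$ for $x$ in a dense open set.
\end{lemma}

\begin{proof}
Such differentials are fixed by $G_x$. Given a fixed covector $\theta$, choose $f$
in $S$ with $df(x)=\theta$ and with $df$ zero at the other points of the orbit of
$x$. Then $z=\sum_g{}^gf$ has $dz(x)=|G_x|\,\theta$. Finally, $G_x=K$ on a dense
open set.
\end{proof}

The next lemma shows that $\Htw$ is the space of first order center-preserving
deformations.

\begin{lemma}\label{firstorder}
A class $\alpha$ in $\HH^2(A)$ lies in $\Htw$ if and only if $[\alpha,z]=0$ in
$\HH^1(A)$ for all $z$ in $Z(A)$.
\end{lemma}

\begin{proof}
The map $\alpha\mapsto[\alpha,z]$ is $S^G$-linear with torsion-free target, so it
kills $\Htw$. Conversely, for $h$ in $K$ and $z$ in $S^G$, the $h$-component of
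$[\alpha,z]$ is the vector field $\alpha_{h,X}(z,-)$. If all of these vanish, then
$\alpha_{h,X}=0$ by Lemma~\ref{invariants}.
\end{proof}

\subsection*{Actions preserving a volume form}
Most of our work takes place under an extra assumption, which we remove in the
proof of Theorem~\ref{main}.

\begin{hyp}\label{volume}
The dimension $n$ is at least $3$, and $G$ preserves a nowhere vanishing $n$-form
$\vol$ on $X$.
\end{hyp}

Under this hypothesis, each $g$ has determinant $1$ at each of its fixed points,
so no fixed locus has a component of codimension one. Hence the closed $G$-stable
set
\[
  \Delta=\bigcup_{g\notin K}X^g
\]
has codimension at least two. We also need the set
\[
  \Sigma=\{x\in X:\ \dim\,(T_xX)^{G_x}\leq n-4\}.
\]
It is the union, over all subgroups $G'$ of $G$, of the components of $X^{G'}$ of
codimension at least four. So it is closed and $G$-stable, of codimension at least
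four.

The following is a case of Van den Bergh duality~\cite{VdB}.

\begin{lemma}\label{duality}
Assume Hypothesis~\ref{volume}. There is a class $\eta$ in $\HH_n(A)$ such that
capping with $\eta$ is an isomorphism $\HH^p(A)\to\HH_{n-p}(A)$ for every $p$.
\end{lemma}

\begin{proof}
Write $\vol$ as a sum of forms $f_0\,df_1\wedge\cdots\wedge df_n$, and let $\eta$ be
represented by the corresponding sum of the cycles
$\sum_\sigma\sgn(\sigma)\,f_0\ot f_{\sigma(1)}\ot\cdots\ot f_{\sigma(n)}$. By the
formulas above, $\chi(\gamma\cap\eta)$ is represented on each component $Y$ of
$X^g$ by the contraction of $\gamma_{g,Y}$ with $\vol$, restricted to $Y$. This
contraction is an isomorphism from $\Wedge^{p-\codim Y}T_Y\ot\det N_Y$ to
$\Omega_Y^{n-p}$, and it is compatible with the action of $G$. Since invariants
map isomorphically to coinvariants, the claim follows from Theorem~\ref{HKR}.
\end{proof}

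Duality identifies $\Htw$ with top degree forms on fixed loci of codimension two.
We now find generators for these forms away from $\Sigma$.

\begin{lemma}\label{generators}
Assume Hypothesis~\ref{volume}. Let $g\notin K$, let $\omega$ lie in
$\Omega^{n-2}(X^g)$, and let $x\notin\Sigma$. There is an $s$ in $S^G$ with
$s(x)\neq0$ such that $s\omega$ is a sum of forms
\begin{equation}\label{forms}
  z_0\,dz_1\wedge\cdots\wedge dz_{n-3}\wedge df\,\big|_{X^g}
  \qquad(z_i\in S^G,\ f\in S).
\end{equation}
\end{lemma}

\begin{proof}
The $S^G$-module $M=\Omega^{n-2}(X^g)$ is finitely generated. Let $M'$ be the
submodule spanned by the forms~\eqref{forms}, and let $\mathfrak p$ be the ideal of
invariants vanishing at $x$. By Nakayama's lemma, it suffices to prove that
$M=M'+\mathfrak pM$. For large $k$, the ideal $\mathfrak pS$ contains the product
of the ideals $\mm_y^k$, where $y$ runs over the orbit of $x$ and $\mm_y\subset S$
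is the maximal ideal of $y$. So it suffices, for each such $y$, to match any given
element of $M$ modulo $\mm_y^kM$ by an element of $M'$ that lies in $\mm_{y'}^kM$
for all other points $y'$ of the orbit.

There is nothing to do unless $y$ lies on a component $Y$ of $X^g$ of dimension
$n-2$. In that case, $(T_yX)^{G_y}$ lies in $T_yY$, and it has dimension at least
$n-3$ because $y\notin\Sigma$. By Lemma~\ref{invariants}, there are invariants
$z_1,\ldots,z_{n-3}$ vanishing at $y$ whose differentials are independent on
$T_yY$. Complete them to formal coordinates $z_1,\ldots,z_{n-3},u$ on $Y$ at $y$.
Any formal top degree form is
\[
  h\,dz_1\wedge\cdots\wedge dz_{n-3}\wedge du
  =dz_1\wedge\cdots\wedge dz_{n-3}\wedge dF,
\]
where $F$ is a power series with $\partial F/\partial u=h$. Choose $f$ in $S$ whose
restriction to $Y$ agrees with $F$ modulo $\mm_y^{k+1}$, and which lies in
$\mm_{y'}^{k+1}$ for the other points $y'$. Then
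$dz_1\wedge\cdots\wedge dz_{n-3}\wedge df$ has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifting torsion classes along deformations}\label{sec:lifting}

Throughout this section, we assume Hypothesis~\ref{volume} and fix a
center-preserving deformation $A_r$ of $A$ over $R_r$, with $r\geq1$. For
$0\leq j\leq r$, let $A_j=A_r/t^{j+1}A_r$, so that $A_0=A$. Our goal is to lift
torsion classes from $\HH^2(A_{r-1})$ to $\HH^2(A_r)$.

Write $\bar s$ for the reduction of $s$ modulo $t$, and let
\[
  \Lambda=\{s\in Z(A_r):\ \bar s\in S^G\}.
\]
This commutative ring maps onto $S^G$ and acts on the Hochschild complexes of
every $A_j$. An element $\xi$ of a $\Lambda$-module is {\bf torsion} if $s\xi=0$
for some $s$ in $\Lambda$ with $\bar s\neq0$. It is {\bf supported on} a closed set
$W\subset X$ if, for each $x\notin W$, there is an $s$ in $\Lambda$ with
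$\bar s(x)\neq0$ and $s\xi=0$. Put $M_p(j)=\HH_p(A_j)$, and let $T_p(j)$ be its
torsion submodule. By Theorem~\ref{HKR}, $M_p(0)=Q_p\oplus T_p(0)$, where
\begin{equation}\label{split}
  Q_p=\bigl(\Omega^p(X)\ot\CC K\bigr)_G,\qquad
  T_p(0)=\Bigl(\,\bigoplus_{g\notin K}\Omega^p(X^g)\Bigr)_G.
\end{equation}
For $1\leq j\leq r$, multiplication by $t$ and by $t^j$ give short exact sequences
of complexes, and hence exact sequences of $\Lambda$-modules
\begin{gather}
  M_{p+1}(j)\longrightarrow M_{p+1}(0)\xrightarrow{\ \partial\ }M_p(j-1)
  \xrightarrow{\ t\ }M_p(j)\longrightarrow M_p(0),\label{seq1}\\
  M_p(0)\xrightarrow{\ t^j\ }M_p(j)\longrightarrow M_p(j-1)
  \xrightarrow{\ \partial'\ }M_{p-1}(0).\label{seq2}
\end{gather}
The unlabeled maps are reductions. There are similar sequences in cohomology.

\subsection*{Cycles that survive deformation}
For $z$ in $\Lambda$, define an operator on chains by
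\[
  e_z(a_0\ot\cdots\ot a_p)
  =\sum_{i=0}^p(-1)^i\,a_0\ot\cdots\ot a_i\ot z\ot a_{i+1}\ot\cdots\ot a_p.
\]
This operator is $\Lambda$-linear. It anticommutes with $b$ because $z$ is central
(see~\cite[\S1.3]{Loday}). So it induces maps $e_z:M_p(j)\to M_{p+1}(j)$ that
commute with reduction.

We also use Connes' operator in lowest degree, $D:M_0(j)\to M_1(j)$, which sends
the class of $w$ to the class of $1\ot w$. The identity
\[
  b(1\ot a\ot a')=a\ot a'-1\ot aa'+a'\ot a
\]
shows that $D$ is well defined and that $D(sw)=sD(w)+e_s(w)$ for $s$ in $\Lambda$.
If $sw=0$, then $s^2D(w)=sD(sw)-e_s(sw)=0$. Thus
\begin{equation}\label{Dtorsion}
  D\bigl(T_0(j)\bigr)\subset T_1(j).
\end{equation}
For $j=0$, the formula for $\chi$ gives
\begin{equation}\label{chiformulas}
  \chi(e_z\xi)=d\bar z\wedge\chi(\xi),\qquad \chi(D(fg))=df\big|_{X^g}.
\end{equation}

\begin{lemma}\label{torsion}
Let $p\geq0$.
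\begin{enumerate}
\item For $1\leq j\leq r$, the map $\partial$ in~\eqref{seq1} has torsion image.
Hence $\xi$ in $M_p(j-1)$ is torsion if and only if $t\xi$ in $M_p(j)$ is torsion.
\item For $0\leq j\leq r$, every element of $T_p(j)$ is supported on $\Delta$, and
$T_{n-1}(j)=0$.
\item For $1\leq j\leq r$, if an element of $T_p(j-1)$ lifts to $M_p(j)$, then it
lifts to $T_p(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ lie in $S$, let $h$ lie in $K$, and let $z_1,\ldots,z_{p+1}$ lie in
$\Lambda$. The class $e_{z_1}\cdots e_{z_{p+1}}(fh)$ in $M_{p+1}(0)$ lifts to
$M_{p+1}(j)$, since $fh$ lifts to $M_0(j)$. So $\partial$ kills it.
By~\eqref{chiformulas}, this class is the form
$f\,d\bar z_1\wedge\cdots\wedge d\bar z_{p+1}$ in the summand indexed by $h$. By
Lemma~\ref{invariants}, such forms span an $S$-submodule of $\Omega^{p+1}(X)$ of
full rank. Every nonzero element of $S$ divides a nonzero invariant, so it follows
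from~\eqref{split} that $M_{p+1}(0)/\ker\partial$ is torsion. For the second
claim, if $s\,t\xi=0$ with $\bar s\neq0$, then $s\xi$ lies in the image of
$\partial$, and so $\xi$ is torsion. The converse is clear.

(2) For $j=0$, both claims follow from~\eqref{split}, as $\dim\Delta\leq n-2$. Let
$j\geq1$, let $\xi$ lie in $T_p(j)$, and let $x\notin\Delta$. Some $s$ with
$\bar s(x)\neq0$ kills the image of $\xi$ in $M_p(0)$. Then $s\xi=t\xi'$
by~\eqref{seq1}, and $\xi'$ lies in $T_p(j-1)$ by (1). By induction, $\xi'$ is
supported on $\Delta$, which proves the first claim. When $p=n-1$, we may take
$s=1$, and $\xi'=0$ by induction.

(3) Let $\xi$ in $M_p(j)$ have torsion image in $M_p(j-1)$. That image is
supported on $\Delta$, which has codimension at least two. So it is killed by
elements $s_1,s_2$ of $\Lambda$ such that $\bar s_1\neq0$ and $\bar s_2$ does not
vanish identically on any component of the zero set of $\bar s_1$. As $S$ is
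normal, $\bar s_2$ is a nonzerodivisor on $S/\bar s_1S$. The $S^G$-module $Q_p$ is
a direct summand of a projective $S$-module, so $\bar s_2$ is also a
nonzerodivisor on $Q_p/\bar s_1Q_p$.

By~\eqref{seq2}, $s_i\xi=t^j\xi_i$ for some $\xi_1,\xi_2$ in $M_p(0)$. Then
$t^j(\bar s_2\xi_1-\bar s_1\xi_2)=0$, and applying (1) repeatedly shows that
$\bar s_2\xi_1-\bar s_1\xi_2$ is torsion. Projecting to $Q_p$, we find an element
$q$ of $Q_p$ such that $\xi_1-\bar s_1q$ is torsion. Therefore
\[
  s_1(\xi-t^jq)=t^j(\xi_1-\bar s_1q)
\]
is torsion, and $\xi-t^jq$ is the desired lift.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{lifthomology}
The reduction map $T_{n-2}(r)\to T_{n-2}(r-1)$ is surjective.
\end{prop}

\begin{proof}
Let $L(j)$ be the image of $T_{n-2}(r)$ in $T_{n-2}(j)$. We first prove, by
induction on $j$, that every element of $T_{n-2}(j)/L(j)$ is supported on
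$\Sigma$.

Let $f$ lie in $S$ and let $g\notin K$. The class of $fg$ lies in $T_0(0)$. Each
map $M_0(j)\to M_0(j-1)$ is surjective, so Lemma~\ref{torsion}(3) lifts this class,
step by step, to an element $w$ of $T_0(r)$. For $z_0,\ldots,z_{n-3}$ in $\Lambda$,
the class
\[
  z_0\;e_{z_1}\cdots e_{z_{n-3}}\,D(w)
\]
lies in $T_{n-2}(r)$ by~\eqref{Dtorsion}. By~\eqref{chiformulas}, it reduces to
$\bar z_0\,d\bar z_1\wedge\cdots\wedge d\bar z_{n-3}\wedge df$ on $X^g$. So $L(0)$
contains all the forms~\eqref{forms}, and Lemma~\ref{generators} gives the claim
for $j=0$.

Now let $j\geq1$, let $\xi$ lie in $T_{n-2}(j)$, and let $x\notin\Sigma$. By the
case $j=0$ and~\eqref{seq1}, there are $s$ in $\Lambda$ with $\bar s(x)\neq0$ and
$\lambda$ in $L(j)$ such that $s\xi-\lambda=t\xi'$ for some $\xi'$ in
$M_{n-2}(j-1)$. By Lemma~\ref{torsion}(1), $\xi'$ is torsion. By induction,
$s'\xi'$ lies in $L(j-1)$ for some $s'$ with $\bar s'(x)\neq0$. Multiplication by
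$t$ carries $L(j-1)$ into $L(j)$, so $s's\xi$ lies in $L(j)$. This proves the
claim.

Finally, let $\xi$ lie in $T_{n-2}(r-1)$. The connecting map $\partial'$
of~\eqref{seq2}, for $j=r$, kills $L(r-1)$. Hence $\partial'\xi$ is an element of
$M_{n-3}(0)$ supported on $\Sigma$. Represent it by a $G$-invariant family of
$(n-3)$-forms on the loci $X^g$. A nonzero $(n-3)$-form can occur only on a
component $Y$ of dimension at least $n-3$. Such a component contains a point
$x\notin\Sigma$, and a function not vanishing at $x$ cannot kill a nonzero form on
the smooth connected variety $Y$. So $\partial'\xi=0$. Thus $\xi$ lifts to
$M_{n-2}(r)$, and by Lemma~\ref{torsion}(3) it lifts to $T_{n-2}(r)$.
\end{proof}

\subsection*{Passing to cohomology}

\begin{cor}\label{liftcohomology}
Every torsion class in $\HH^2(A_{r-1})$ is the reduction of a torsion class in
$\HH^2(A_r)$.
\end{cor}

\begin{proof}
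By parts (1) and (2) of Lemma~\ref{torsion}, the map
$\partial:M_n(0)\to M_{n-1}(r-1)$ is zero. So the class $\eta$ of
Lemma~\ref{duality} lifts to $M_n(r)$. Capping with a cycle representing this lift
gives $\Lambda$-linear maps $C^p(A_j)\to C_{n-p}(A_j)$ that commute with reduction
and with multiplication by $t$. They induce isomorphisms
$\HH^p(A_j)\cong M_{n-p}(j)$ for $j=0$, and hence for all $j\leq r$ by the five
lemma. Now apply Proposition~\ref{lifthomology}.
\end{proof}

We close the section by extending Lemma~\ref{firstorder} to $A_j$.

\begin{lemma}\label{vertical}
Let $0\leq j\leq r$.
\begin{enumerate}
\item The module $\HH^1(A_j)$ is torsion-free, and $t^j:\HH^1(A)\to\HH^1(A_j)$ is
injective.
\item A class $\beta$ in $\HH^2(A_j)$ is torsion if and only if $[\beta,z]=0$ in
$\HH^1(A_j)$ for all $z$ in $Z(A_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are known for $j=0$, and we induct on $j$. Since
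$\HH^0(A_j)\to\HH^0(A)$ is surjective, the sequence
\[
  0\longrightarrow\HH^1(A_{j-1})\xrightarrow{\ t\ }\HH^1(A_j)
  \longrightarrow\HH^1(A)
\]
is exact. This gives (1). It also gives the forward implication in (2), as
$\beta\mapsto[\beta,z]$ is $\Lambda$-linear.

Conversely, suppose $[\beta,z]=0$ for all $z$ in $Z(A_j)$. The image of $\beta$ in
$\HH^2(A)$ is torsion by Lemma~\ref{firstorder}. So $s\beta=t\beta'$ for some $s$
with $\bar s\neq0$ and some $\beta'$ in $\HH^2(A_{j-1})$. Any $z'$ in $Z(A_{j-1})$
lifts to some $z$ in $Z(A_j)$ by Lemma~\ref{center}, and
$t[\beta',z']=s[\beta,z]=0$. Hence $[\beta',z']=0$ by the exact sequence. By
induction $\beta'$ is torsion, and therefore so is $\beta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of all obstructions}\label{sec:main}

We now extend deformations by one order. The proof is a version of $T^1$-lifting
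that keeps track of the center.

\begin{prop}\label{onestep}
Assume Hypothesis~\ref{volume}, and let $r\geq1$. Every center-preserving
deformation of $A$ over $R_r$ extends to a center-preserving deformation over
$R_{r+1}$.
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{sec:lifting}. Write the product of $A_r$ as a
polynomial $\mu=m+\mu_1t+\cdots+\mu_rt^r$, and let a dot denote $d/dt$.
Differentiating $[\mu,\mu]\equiv0\pmod{t^{r+1}}$ shows that $\dot\mu$ is a
$2$-cocycle on $A_{r-1}$. If $z$ in $A[t]$ represents a central element of $A_r$,
then differentiating $[\mu,z]\equiv0\pmod{t^{r+1}}$ gives
\[
  [\dot\mu,z]+[\mu,\dot z]\equiv0\pmod{t^r}.
\]
So $[\dot\mu,z]$ is zero in $\HH^1(A_{r-1})$. Every central element of $A_{r-1}$ is
represented by such a $z$, by Lemma~\ref{center}. Hence the class of $\dot\mu$ is
torsion by Lemma~\ref{vertical}.

By Corollary~\ref{liftcohomology}, this class lifts to a torsion class in
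$\HH^2(A_r)$. Since cochains lift, we may represent the latter by a cocycle $\nu$
that reduces to $\dot\mu$ itself. Define $\mu_{r+1}$ by
$\nu=\dot\mu+(r+1)\mu_{r+1}t^r$, and put $\hat\mu=\mu+\mu_{r+1}t^{r+1}$. The
derivative of $\hat\mu$ is $\nu$, so
\[
  \tfrac{d}{dt}[\hat\mu,\hat\mu]=2[\hat\mu,\nu]\equiv0\pmod{t^{r+1}}.
\]
As $[m,m]=0$, we conclude that $\hat\mu$ is associative modulo $t^{r+2}$.

Again let $z$ in $A[t]$ represent a central element of $A_r$. Then
$[\hat\mu,z]\equiv t^{r+1}\theta\pmod{t^{r+2}}$ for some $1$-cochain $\theta$ on $A$,
and $\theta$ is a cocycle because $[\hat\mu,[\hat\mu,z]]\equiv0\pmod{t^{r+2}}$.
Differentiating gives
\[
  [\nu,z]+[\mu,\dot z]\equiv(r+1)\,t^r\theta\pmod{t^{r+1}}.
\]
The class of $\nu$ is torsion, so the left side is zero in $\HH^1(A_r)$ by
Lemma~\ref{vertical}(2). By Lemma~\ref{vertical}(1), $\theta=[m,a]$ for some $a$ in
$A$. Then $z-t^{r+1}a$ is central for $\hat\mu$ modulo $t^{r+2}$. Thus $\hat\mu$ is
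center-preserving.
\end{proof}

We come to the main theorem, in which Hypothesis~\ref{volume} is no longer
assumed. Below, $\alpha^j$ denotes a power in the symmetric algebra, and linear
maps are extended $R$-linearly when needed.

\begin{thm}\label{main}
Let a finite group $G$ act on a smooth connected affine complex variety $X$, and
let $A=\CC[X]\#G$. There are linear maps
\[
  \mu_j:\Sym^j(\Htw)\longrightarrow C^2(A)\qquad(j\geq1),
\]
with $\mu_1(\alpha)$ a cocycle representing $\alpha$, that have the following
properties.
\begin{enumerate}
\item For every $\alpha$ in $\Htw$, the product
\[
  a*a'=aa'+\sum_{j\geq1}\mu_j(\alpha^j)(a\ot a')\,t^j
\]
is a center-preserving formal deformation of $A$ integrating $\alpha$. Its center
is isomorphic to $Z(A)[[t]]$ as a $\CC[[t]]$-module.
\item For every base $R$ and every $\xi$ in $\Htw\ot\mm$, the product
$\mu_\xi=m+\sum_{j\geq1}\mu_j(\xi^j)$ is a center-preserving deformation over $R$.
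Every center-preserving deformation over $R$ is equivalent to some $\mu_\xi$.
\item For every surjection of bases $R'\to R$, every center-preserving deformation
over $R$ lifts to a center-preserving deformation over $R'$.
\end{enumerate}
\end{thm}

\begin{proof}
If $n\leq1$, then $\Htw=0$; we take all $\mu_j$ to be zero and go directly to
Step~4. So assume $n\geq2$.

{\bf Step 1: The canonical bundle.}
Let $\wt X$ be the total space of the canonical bundle $\omega_X$, and let
\[
  \wt S=\CC[\wt X]=\bigoplus_{i\geq0}H^0(X,\omega_X^{-i}),\qquad \wt A=\wt S\#G.
\]
The group $G$ acts on $\wt X$ with kernel $K$. It preserves the exterior derivative
of the tautological $n$-form, which is a volume form. So $\wt X$ satisfies
Hypothesis~\ref{volume}. Call the index $i$ the {\em weight}. The weight zero parts
of $\wt A$ and of $Z(\wt A)=(\wt S\ot\CC K)^G$ are $A$ and $Z(A)$.

Any multilinear map of graded spaces has a component of weight zero, obtained by
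projecting its value on homogeneous arguments to their total weight. Taking this
component commutes with bracketing by a cochain of weight zero. Cochains of weight
zero on $\wt A$ restrict to cochains on $A$, and restriction respects brackets.

Let $\alpha$ lie in $\Htw$. If $\alpha_{g,Y}\neq0$, then $g$ acts trivially on
$\det N_Y$, and hence on $\omega_X|_Y$. So the preimage $\wt Y$ of $Y$ is a component
of $\wt X^g$ of codimension two, and the projection identifies $N_{\wt Y}$ with the
pullback of $N_Y$. The pullbacks of the sections $\alpha_{g,Y}$ form a class
$\wt\alpha$ in $\HH^2(\wt A)$ of weight zero, supported off $K$. Choose a cocycle
$\wt\mu_1(\alpha)$ representing $\wt\alpha$, linearly in $\alpha$. The isomorphism of
Theorem~\ref{HKR} respects weights, so we may replace this cocycle by its component
of weight zero. For $f_1,f_2$ in $S$, the function $\wt\alpha_{g,\wt Y}(f_1,f_2)$ is
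the pullback of $\alpha_{g,Y}(f_1,f_2)$. Hence the restriction of $\wt\mu_1(\alpha)$
to $A$ represents $\alpha$.

{\bf Step 2: A family of deformations of $\wt A$.}
Let $\wt\mu_0=m$ be the product of $\wt A$, and let $\wt\phi_0$ be the inclusion of
its center. We construct linear maps
\[
  \wt\mu_j:\Sym^j(\Htw)\to C^2(\wt A),\qquad
  \wt\phi_j:\Sym^j(\Htw)\to\Hom_\CC(Z(\wt A),\wt A),
\]
with values of weight zero, such that for all $k$, all $\alpha$ in $\Htw$, and all
$z$ in $Z(\wt A)$,
\begin{equation}\label{MC}
  \sum_{i+j=k}[\wt\mu_i(\alpha^i),\wt\mu_j(\alpha^j)]=0,\qquad
  \sum_{i+j=k}[\wt\mu_i(\alpha^i),\wt\phi_j(\alpha^j)(z)]=0.
\end{equation}
For $k=1$, we have already chosen $\wt\mu_1$. By Lemma~\ref{firstorder}, each
$[\wt\mu_1(\alpha),z]$ is a coboundary. So we may choose $\wt\phi_1$ on bases of
$\Htw$ and $Z(\wt A)$ and then pass to components of weight zero.

Suppose the maps are known for $j\leq r$, where $r\geq1$, and that~\eqref{MC} holds
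for $k\leq r$. For $k=r+1$, the equations read
\[
  \mathcal L\bigl(\wt\mu_{r+1}(\alpha^{r+1}),\,\wt\phi_{r+1}(\alpha^{r+1})\bigr)
  =\rho(\alpha^{r+1}).
\]
Here $\mathcal L$ is the linear operator
\[
  \mathcal L(\nu,\psi)=\bigl(2[m,\nu],\ \ z\mapsto[\nu,z]+[m,\psi(z)]\bigr),
\]
and $\rho$ is a linear map on $\Sym^{r+1}(\Htw)$, determined by the earlier terms,
with values of weight zero.

Fix $\alpha$. The equations for $k\leq r$ say that
$\sum_{j\leq r}\wt\mu_j(\alpha^j)t^j$ is a deformation of $\wt A$ over $R_r$ in which
the elements $\sum_{j\leq r}\wt\phi_j(\alpha^j)(z)t^j$ are central. By
Proposition~\ref{onestep}, it extends to a center-preserving deformation over
$R_{r+1}$. By Lemma~\ref{center}, these central elements extend as well. Thus
$\rho(\alpha^{r+1})=\mathcal L(\nu,\psi)$ for some $\nu$ and $\psi$, which we may
replace by their components of weight zero. The powers $\alpha^{r+1}$ span
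$\Sym^{r+1}(\Htw)$, so every value of $\rho$ is the image under $\mathcal L$ of a pair
of weight zero. Choosing such pairs on a basis defines $\wt\mu_{r+1}$ and
$\wt\phi_{r+1}$.

{\bf Step 3: Restriction to $A$.}
Let $\mu_j$ and $\phi_j$ be obtained by restricting the values of $\wt\mu_j$ and
$\wt\phi_j$ to $A$ and $Z(A)$. They satisfy~\eqref{MC} too. So the product in (1) is
associative, and $\sum_j\phi_j(\alpha^j)(z)t^j$ is a central lift of $z$. Applying
Lemma~\ref{center} modulo each power of $t$ identifies the center with
$Z(A)[[t]]$. This proves (1).

The left sides of~\eqref{MC} are the values at $\alpha^k$ of linear maps on
$\Sym^k(\Htw)$, and these maps must be zero. So the equations remain true with
$\alpha$ replaced by any $\xi$ in $\Htw\ot\mm$. This proves the first claim in (2).

{\bf Step 4: Every center-preserving deformation occurs.}
Let $B$ be a center-preserving deformation over $R$. We induct on $\dim R$. Choose
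$\epsilon\neq0$ in $\mm$ with $\epsilon\mm=0$. By induction, $B/\epsilon B$ is
equivalent to a member of our family. Lift its parameter to $\xi$ in $\Htw\ot\mm$,
and lift the equivalence to an $R$-linear automorphism of $A\ot R$. We may then
assume that the product of $B$ is $\mu_\xi+\epsilon\nu$ for some $\nu$ in $C^2(A)$.
Since both this product and $\mu_\xi$ are associative, $\nu$ is a cocycle.

Let $z$ lie in $Z(A)$, and let $z'$ be a central lift of $z$ in $B$. By
Lemma~\ref{center}, applied to $\mu_\xi$, we can write $z'=z''+\epsilon a$ with $z''$
central for $\mu_\xi$ and $a$ in $A$. Then
\[
  0=[\mu_\xi+\epsilon\nu,\ z''+\epsilon a]=\epsilon\bigl([\nu,z]+[m,a]\bigr).
\]
By Lemma~\ref{firstorder}, the class $\alpha$ of $\nu$ lies in $\Htw$. As
$\nu-\mu_1(\alpha)$ is a coboundary, $B$ is equivalent to the deformation
$\mu_\xi+\epsilon\mu_1(\alpha)=\mu_{\xi+\epsilon\alpha}$. This proves (2). Claim (3)
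follows by lifting a parameter $\xi$ and an equivalence from $R$ to $R'$.
\end{proof}

The first equation in~\eqref{MC}, for $k=2$, says that the bracket vanishes on
$\Htw$. For linear actions, this is~\cite[Theorem~9.2]{SW}, which we have not used.
The equations for all $k$ say that the inclusion of $\Htw$ in cohomology is induced
by an $L_\infty$-morphism from the abelian graded Lie algebra $\Htw$ to the
Hochschild complex.

\begin{remark}\label{graded}
When $S=S(V)$, the family may be chosen homogeneous. Grade $A$ by putting $V$ in
degree $1$ and $G$ in degree $0$. A class in $\Htw$ whose coefficients have
polynomial degree $k$ then has degree $k-2$. In the proof above,
$\wt S=S(V\oplus\CC u)$, where $u$ spans $(\Wedge^nV)^*$, and we give $u$ degree $0$
and weight $1$. Take $\wt\mu_1(\alpha)$ to be the cocycle $\Gamma(\wt\alpha)$ of
Remark~\ref{explicit} for the representation $V\oplus\CC u$. In Step~2, use
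homogeneous bases and take homogeneous components for both gradings. The resulting
maps $\mu_j$ and $\phi_j$ preserve degrees, and $\mu_1(\alpha)$
satisfies~\eqref{normalized}.
\end{remark}

\begin{remark}
Since the action need not be faithful, the theorem also covers orbifolds with
discrete torsion, such as those of~\cite{CGW}. Indeed, the twist of $S\#G$ by a
$2$-cocycle of $G$ with values in roots of unity is a direct factor of $S\#\widehat G$
for a finite central extension $\widehat G$ of $G$. Its torsion classes of degree $2$
are torsion classes for $S\#\widehat G$, and the central idempotent defining the
factor lifts to any center-preserving deformation.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Poisson structure that does not integrate}\label{sec:example}

We now show that higher obstructions do occur for classes supported both on and
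off the kernel. Let $G$ be cyclic of order $\ell\geq3$ with generator $g$, and let
$\zeta$ be a primitive $\ell$-th root of unity. Let $V$ have basis $x,y,z$, with
\[
  {}^gx=\zeta x,\qquad{}^gy=\zeta^{-1}y,\qquad{}^gz=z,
\]
and put $A=\CC[x,y,z]\#G$. In the notation of Remark~\ref{explicit}, define $\alpha$
in $\HH^2(A)$ by
\begin{equation}\label{alpha}
  \alpha(x\wedge y)=g,\qquad\alpha(z\wedge x)=x^2y,\qquad\alpha(z\wedge y)=xy^2.
\end{equation}
This class is the sum of a constant class in $\Htw$ and the invariant Poisson
bivector $xy\,\partial_z\wedge(x\partial_x+y\partial_y)$. Each summand integrates on
its own, the first to a graded Hecke algebra and the second to an Ore extension.

We begin with a computation. Let $\tau$ be the automorphism of $\CC G$ given by
$\tau(g)=\zeta g$.

\begin{lemma}\label{computation}
Let $E$ be a $\CC[t]$-algebra containing elements $x,y,g$ such that $g^\ell=1$,
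$gx=\zeta xg$, $gy=\zeta^{-1}yg$, and $xy-yx=tg$. Put $u=xy$. For $\lambda,\lambda'$
in $\CC G$, put $c=\lambda+\lambda'$ and
\[
  x'=t(u+t\lambda)x,\qquad y'=ty(u+t\lambda').
\]
Then
\begin{equation}\label{jacobi}
  (x'y+xy')-(y'x+yx')
  =t^2\bigl(c-\tau(c)+4g\bigr)u+t^3\bigl(\tau(c)-2g\bigr)g.
\end{equation}
\end{lemma}

\begin{proof}
The element $u$ commutes with $g$, and we have $yx=u-tg$ and $yc=\tau(c)y$. Hence
\begin{align*}
  x'y+xy'&=t(2u^2+tcu),\\
  y'x+yx'&=ty(2u+tc)x=t\bigl(2(u-tg)^2+t\,\tau(c)(u-tg)\bigr).
\end{align*}
Subtracting gives~\eqref{jacobi}.
\end{proof}

\begin{thm}\label{nonformal}
The class $\alpha$ of~\eqref{alpha} satisfies $[\alpha,\alpha]=0$, but it is not the
first order term of any deformation of $A$ over $\CC[t]/(t^4)$. Consequently, the
Hochschild complex of $A$ is not formal as a differential graded Lie algebra.
\end{thm}

\begin{proof}
We first extend $\alpha$ to second order. Let
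\[
  E=\bigl(R_2\langle x,y\rangle\#G\bigr)/(xy-yx-tg).
\]
This graded Hecke algebra is free over $R_2$ with basis $x^iy^jh$, for $i,j\geq0$
and $h$ in $G$ (see~\cite[Theorem~1.3]{EG}). Take $\lambda=4g/(\zeta-1)$ and
$\lambda'=0$. Then $c-\tau(c)+4g=0$, so the right side of~\eqref{jacobi} is zero in
$E$. Also, $g$ acts by conjugation on $x'$ and $y'$ as it does on $x$ and $y$. So
there is an $R_2$-linear derivation of $E$ with $x\mapsto x'$, $y\mapsto y'$, and
$g\mapsto0$. Form the Ore extension of $E$ in which commutation with $z$ is this
derivation. It is a deformation of $A$ over $R_2$, and its commutators on $V$ are
given to first order by~\eqref{alpha}. By Theorem~\ref{HKR}, its first order class
is $\alpha$. Hence $[\alpha,\alpha]=0$.

Now suppose that $m+\mu_1t+\mu_2t^2+\mu_3t^3$ is associative modulo $t^4$ and that
$\mu_1$ represents $\alpha$. After an equivalence, we may assume
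$\mu_1=\Gamma(\alpha)$. Grade $A$ by $\mathbb Z^2$, with
\[
  \deg x=(1,0),\qquad\deg y=(0,1),\qquad\deg z=(2,2),\qquad\deg g=(0,0).
\]
Then $\alpha$, and so $\mu_1$, is homogeneous of degree $-(1,1)$. Associativity is
equivalent to the equations
\[
  2[m,\mu_2]=-[\mu_1,\mu_1],\qquad[m,\mu_3]+[\mu_1,\mu_2]=0.
\]
They remain true if $\mu_2$ and $\mu_3$ are replaced by their components of degrees
$-(2,2)$ and $-(3,3)$. We thus obtain a deformation $B$ over $R_3$ that is graded,
with $\deg t=(1,1)$.

In the rest of the proof, products are taken in $B$. Every nonzero multiple of $t$
in $B$ has degree at least $(1,1)$. So $\CC G$ is a subalgebra of $B$, and the
relations $gx=\zeta xg$ and $gy=\zeta^{-1}yg$ hold. By~\eqref{normalized} and
degrees, $xy-yx=tg$ and $gzg^{-1}=z+t^2\kappa$ for some $\kappa$ in $\CC G$.
Conjugating $\ell$ times gives $\ell t^2\kappa=0$, so $z$ commutes with $g$.

The commutator $zx-xz$ has degree $(3,2)$. By~\eqref{normalized}, it agrees with
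$tux$ modulo $t^2$, where $u=xy$. The multiples of $t^2$ in this degree form the
space $t^2\,\CC G\,x$. Arguing in the same way for $y$, we find $\lambda,\lambda'$ in
$\CC G$ with
\[
  zx-xz=t(u+t\lambda)x,\qquad zy-yz=ty(u+t\lambda').
\]
Commutation with $z$ is a derivation that kills $xy-yx=tg$. So
Lemma~\ref{computation} gives
\[
  t^2\bigl(c-\tau(c)+4g\bigr)u+t^3\bigl(\tau(c)-2g\bigr)g=0\quad\text{in }B.
\]
As $B$ is free over $R_3$, reduction modulo $t^3$ yields $c-\tau(c)+4g=0$, and then
$\tau(c)=2g$. Hence $c=-2g$ and $\tau(c)=-2\zeta g$. This forces $\zeta=-1$, contrary
to $\ell\geq3$.

Finally, suppose the Hochschild complex were formal. There would be an
$L_\infty$-morphism from the graded Lie algebra $\HH^\bullet(A)$ to $C^\bullet(A)$
inducing the identity on cohomology. Since $[\alpha,\alpha]=0$, it would carry the
Maurer--Cartan element $t\alpha$ to a formal deformation integrating $\alpha$
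(see~\cite[\S4]{Kontsevich}). We have shown that none exists.
\end{proof}

Theorem~\ref{nonformal} concerns polynomial rings. We make no claim about the
conjecture of Halbout and Tang in its original setting of smooth functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Drinfeld orbifold algebras}\label{sec:orbifold}

The deformations of Theorem~\ref{main} are formal power series in $t$. For classes
of low polynomial degree, they are polynomial in $t$ and have a simple
presentation. Let $V$ be any finite dimensional $\CC G$-module and let
$A=S(V)\#G$. Given a linear map $\kappa:\Wedge^2V\to(\CC\oplus V)\ot\CC G$, filter
the algebra
\[
  \mathcal H_\kappa=T(V)\#G\,/\,
  \bigl(v\ot w-w\ot v-\kappa(v\wedge w)\ :\ v,w\in V\bigr)
\]
by degree in $V$. It is a {\bf Drinfeld orbifold algebra}~\cite{SWorbifold} if the
natural map $A\to\gr\mathcal H_\kappa$ is an isomorphism. Foster-Greenwood and
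Kriloff~\cite{FGK} raised the problem of predicting, for a given group and
representation, which linear cocycles arise from such algebras. Every class
supported off the kernel does:

\begin{cor}\label{orbifold}
Let $\alpha=\alpha^L+\alpha^C$ lie in $\Htw$, where $\alpha^L$ has polynomial degree
$1$ and $\alpha^C$ has polynomial degree $0$. There is a $G$-invariant map
$\beta:\Wedge^2V\to\CC G$, which is a homogeneous quadratic function of $\alpha^L$
alone, such that $\mathcal H=\mathcal H_{\alpha+\beta}$ is a Drinfeld orbifold
algebra. Moreover, $\gr Z(\mathcal H)=Z(A)$, and $\mathcal H$ is a finitely
generated module over its center.
\end{cor}

\begin{proof}
Choose $\mu_j$ and $\phi_j$ as in Remark~\ref{graded}. The classes $\alpha^L$ and
$\alpha^C$ have degrees $-1$ and $-2$, so $\mu_j(\alpha^j)$ and $\phi_j(\alpha^j)$ lower
degree by at least $j$. We may therefore set $t=1$ in Theorem~\ref{main}(1). This
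gives a filtered algebra $(A,*)$ with associated graded algebra $A$.

Let $g,h$ lie in $G$ and $v,w$ in $V$. By degrees and~\eqref{normalized}, we have
$g*h=gh$, $g*v=gv$, $v*g=vg$, and
\[
  v*w-w*v=\alpha(v\wedge w)+\beta(v\wedge w),
\]
where
\[
  \beta(v\wedge w):=\mu_2\bigl((\alpha^L)^2\bigr)(v\ot w-w\ot v)\ \in\ \CC G.
\]
Conjugating by group elements shows that $\beta$ is invariant. These relations give
a filtered homomorphism $\mathcal H\to(A,*)$. The composite
$A\to\gr\mathcal H\to A$ is the identity, and its first map is surjective. So both
maps are isomorphisms, and $\mathcal H\cong(A,*)$.

For homogeneous $z$ in $Z(A)$, the finite sum $\sum_j\phi_j(\alpha^j)(z)$ is central
in $(A,*)$ and has leading term $z$. Conversely, leading terms of central elements
are central. So $\gr Z(\mathcal H)=Z(A)$. As $A$ is finitely generated over $Z(A)$,
the last claim follows by lifting homogeneous generators.
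\end{proof}

When $\alpha^L=0$, we have $\beta=0$, and we recover the graded Hecke algebras with
parameters supported off $K$. For symplectic reflection algebras, the statement
about the center is then due to Etingof and Ginzburg~\cite{EG}. In general, the
correction $\beta$ cannot be omitted. For the permutation representation of the
symmetric group on five or more letters, the classification in~\cite{FGK} shows
that a general linear class supported on $3$-cycles requires a constant term
supported on $5$-cycles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
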